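\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Loss}{\mathcal L}
\newcommand{\ball}{\mathcal B}
\newcommand{\uu}{\mathbf u}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Gm}{\textnormal{\textsc{Gm}}}
\newcommand{\Sk}{\textnormal{\textsc{Skew}}}

\title{On the Asymptotic Strategyproofness of the Geometric Median:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{geometric median} is a standard rule for aggregating vectors sent by
users who may lie. El-Mhamdi, Farhadkhani, Guerraoui and Hoang showed that it is
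\emph{asymptotically $\alpha$-strategyproof}, where $\alpha$ is the skewness of
the Hessian of the expected distance to a random vote, taken at its minimizer.
Their proof controls third derivatives to show that the set of outcomes a voter
can obtain is convex. We give a short, self-contained proof that needs no
information on the shape of this set. It averages the Hessian along the segment
between the truthful and the manipulated outcomes, and applies the
Cauchy--Schwarz inequality. The bound is the same, while the requirement on the
dimension drops from $d\ge5$ to $d\ge3$. The argument also covers \emph{skewed}
preferences and medians.
\end{abstract}

\section{INTRODUCTION}

Many collaborative learning systems aggregate their users' vectors with the
geometric median, because a minority of bad inputs cannot drag it arbitrarily
far \citep{chen17,pillutla22}. Robustness does not, however, make honesty
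optimal. A user, or \emph{voter}, who wants the outcome to be near a target
vector can sometimes do better by reporting another vector.

\citet{efgh23} measured how much better. They found that the multiplicative gain
from lying is unbounded in the worst case. Their main theorem states that, when
the other votes are numerous and drawn independently from a smooth distribution
in dimension $d\ge5$, the gain is with high probability at most
$1+\Sk(H_\infty)+\varepsilon$. Here $H_\infty$ is the Hessian of the limiting
loss at its minimizer, and $\Sk$ measures how far a matrix can turn a vector.

Their proof separates the target from the \emph{achievable set}, the set of all
outcomes the voter can obtain, by a tangent hyperplane. This calls for the
achievable set to be convex. Since it is defined by a bound on a gradient, its
curvature involves third derivatives of a random loss that is singular at every
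vote. In this paper, we show that this difficulty can be avoided altogether.

\paragraph{Contributions.}
Our main contribution is a short proof of the theorem of
\citet[Theorem~2]{efgh23}, stated below as Theorem~\ref{th:main}. Let $t$ be the
target, $g$ the truthful outcome and $g'$ a manipulated outcome. Let $A$ be the
average, over the segment $[g,g']$, of the Hessian of the other voters' loss. We
observe that
\begin{equation}\label{eq:key}
  (t-g)^T A\,(t-g)\;\le\;(t-g)^T A\,(t-g').
\end{equation}
This inequality has no error term, and it bounds the gain by $1+\Sk(A)$. It
remains to check that $A$ is close to $H_\infty$, for which dominated
convergence, Markov's inequality and the law of large numbers suffice. We use no
lemma of the original paper, and no limit theorem for the geometric median.

The proof has two by-products. First, it works for $d\ge3$ and for densities
that are only locally bounded. Second, it gives a complete proof of the
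extension to skewed preferences and skewed medians \citep[Theorem~3]{efgh23},
for which that paper gives a sketch.

\paragraph{Background.}
On the line, median rules are strategyproof for single-peaked preferences
\citep{moulin80}. The geometric median loses this property already in the plane
\citep{kim84}. The notion of asymptotic $\alpha$-strategyproofness, the function
$\Sk$ and the bounds that we prove are all due to \citet{efgh23}, whose notation
we mostly keep.

\paragraph{Roadmap.}
Section~\ref{sec:model} gives the definitions. Section~\ref{sec:asymptotic}
states the main theorem and compares our proof with the original one.
Section~\ref{sec:skewed} treats the skewed setting. Section~\ref{sec:related}
reviews earlier work, and Section~\ref{sec:conclusion} closes the paper. Full
proofs are in the appendices.

\section{MODEL}\label{sec:model}

Voters $1,\dots,V$ report vectors $\theta_1,\dots,\theta_V\in\R^d$, which we
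call \emph{votes}. One more voter, voter $0$, has a target $t\in\R^d$ and reports
some $s\in\R^d$. We write $\norm{\cdot}$ for the Euclidean norm of a vector and
the operator norm of a matrix, and $M\succ0$ when $M$ is symmetric positive
definite.

\subsection{The Geometric Median}

Define the loss of the other voters and the total loss by
\[
  \Loss_V(z)\triangleq\frac1V\sum_{v=1}^V\norm{z-\theta_v}
  \qquad\text{and}\qquad
  \Phi_s(z)\triangleq\norm{z-s}+V\Loss_V(z).
\]

\begin{definition}[Geometric median]
The outcome $\Gm(s)$ is a minimizer of $\Phi_s$ over $\R^d$.
\end{definition}

The function $\Phi_s$ is convex and tends to infinity with $\norm z$, so it has
a minimizer. Our results hold however ties are broken. At $x\ne0$, the gradient
and the Hessian of the Euclidean norm are
\[
  \uu_x\triangleq\frac{x}{\norm x}
  \qquad\text{and}\qquad
  K(x)\triangleq\frac{I-\uu_x\uu_x^T}{\norm x}.
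\]
The map $K$ is even and continuous on $\R^d\setminus\{0\}$, and
$\norm{K(x)}\le1/\norm x$. We set $\uu_0\triangleq0$.

\subsection{Strategyproofness with Many Voters}

From now on, the votes are independent copies of a random vector $\theta$. A
statement holds \emph{with high probability} if it holds on an event whose
probability tends to $1$ as $V\to\infty$.

\begin{definition}[Asymptotic $\alpha$-strategyproofness]\label{def:asp}
The geometric median is asymptotically $\alpha$-strategyproof if, for every
$\varepsilon>0$, with high probability,
\[
  \forall t,s\in\R^d,\qquad
  \norm{t-\Gm(t)}\le(1+\alpha+\varepsilon)\,\norm{t-\Gm(s)}.
\]
\end{definition}

A single event must serve for all $t$ and $s$, so both may be chosen after
seeing the votes.

\section{ASYMPTOTIC STRATEGYPROOFNESS}\label{sec:asymptotic}

We work under the following assumption.

\begin{assumption}\label{ass}
We have $d\ge3$ and $\E\norm\theta<\infty$. Moreover, $\theta$ lies almost
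surely in a convex open set $\Theta\subseteq\R^d$, and has a density that is
locally bounded on $\Theta$.
\end{assumption}

Assumption~1 of \citet{efgh23} is the special case in which $d\ge5$ and the
density is continuously differentiable on $\Theta$.

\subsection{Infinite Limit}

Let $\Loss_\infty(z)\triangleq\E\norm{z-\theta}$. The following standard facts
give a meaning to the bound in the theorem. We prove them in
Appendix~\ref{app:limit}.

\begin{proposition}\label{prop:limit}
Under Assumption~\ref{ass}, $\Loss_\infty$ has a unique minimizer $g_\infty$.
It lies in $\Theta$, and
\[
  \E\,\uu_{g_\infty-\theta}=0,\qquad
  \E\,\norm{g_\infty-\theta}^{-1}<\infty,\qquad
  H_\infty\triangleq\nabla^2\Loss_\infty(g_\infty)=\E\,K(g_\infty-\theta)\succ0.
\]
\end{proposition}

\subsection{The Gain is Bounded by the Skewness of the Hessian}

The \emph{skewness} of a matrix $M\succ0$ is
\[
  \Sk(M)\triangleq\sup_{x\ne0}\frac{\norm x\,\norm{Mx}}{x^TMx}-1 .
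\]

\begin{theorem}\label{th:main}
If Assumption~\ref{ass} holds, then $\Gm$ is asymptotically
$\Sk(H_\infty)$-strategyproof.
\end{theorem}

Appendix~\ref{app:main} contains the whole proof. We first describe its two
steps and what each replaces.

\subsection{Proof Techniques}

\paragraph{1. Averaging the Hessian along a Segment.}
Suppose that the truthful outcome $g$ differs from $t$, and let $u$ be the unit
vector pointing from $g$ to $t$. At $g$, the vector $V\nabla\Loss_V$ equals $u$.
At any manipulated outcome $g'$, its norm is at most $1$, so its component along
$u$ is no larger than at $g$. Put differently, a truthful voter already pulls
towards the target as hard as any voter can. The gradient changes by exactly
$A(g'-g)$ between the two outcomes, and \eqref{eq:key} follows
(Lemma~\ref{lem:segment}).

Inequality \eqref{eq:key} places $g'$ in a half-space with normal $Au$. The
original proof looks for one half-space that contains every $g'$, which is why it
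needs convexity. Ours may depend on $g'$. This removes the convexity criterion
for the achievable set, the concentration and uniform bounds for the third
derivative tensor, and the projection onto the tangent hyperplane.

\paragraph{2. Working in a Single Ball.}
We then consider the ball of radius $r=V^{-2/5}$ around $g_\infty$
(Lemma~\ref{lem:ball}). Because $r\ll V^{-1/d}$, no vote comes near it, and
dominated convergence shows that $\nabla^2\Loss_V$ is close to $H_\infty$
throughout the ball. Because $r\gg V^{-1/2}$, this same curvature outweighs the
random gradient at the center, and confines every outcome to the ball.

The original proof locates the median by a separate concentration argument at
$2d$ test points. It also uses three nested balls around $g_\infty$, whose radii
are compatible only if $d\ge5$, and a fourth ball of radius of order $1/V$ around
the sample median. None of this is needed here.

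\section{SKEWNESS GENERALIZATIONS}\label{sec:skewed}

\citet{efgh23} also allow the voter and the rule to weigh directions unequally.
Fix $S,\Sigma\succ0$. A voter with \emph{$S$-skewed preferences} measures the
distances in Definition~\ref{def:asp} with the norm $x\mapsto\norm{Sx}$. The
\emph{$\Sigma$-skewed geometric median} $\Gm^\Sigma(s)$ is a minimizer of
$z\mapsto\norm{\Sigma(z-s)}+\sum_v\norm{\Sigma(z-\theta_v)}$. Let
$H^\Sigma_\infty$ be the Hessian of $z\mapsto\E\norm{\Sigma(z-\theta)}$ at its
minimizer.

\begin{theorem}\label{th:skewed}
If Assumption~\ref{ass} holds and voter $0$ has $S$-skewed preferences, then
$\Gm^\Sigma$ is asymptotically $\Sk(S^{-1}H^\Sigma_\infty S^{-1})$-strategyproof.
\end{theorem}

In particular, the bound is zero when $H^\Sigma_\infty$ is a multiple of $S^2$.
Inequality \eqref{eq:key} does not involve the voter's norm, so the proof is
just a change of variables. It is given in Appendix~\ref{app:skewed}.

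\section{RELATED WORK}\label{sec:related}

The closest work is that of \citet{efgh23}, which contains the only earlier
proof of the main theorem that we know of. We keep several of its ideas. These
are the first-order conditions that view each vote as a unit force, the union
bound that clears a small ball of votes, the comparison of the Hessian with
$H_\infty$ near $g_\infty$, and the reading of the gain as an angle controlled
by $\Sk$. What we add is inequality \eqref{eq:key}, together with the shorter
probabilistic argument.

The asymptotics of the geometric median are classical in statistics; see
\citet{mottonen10} for a review. Versions of Proposition~\ref{prop:limit} appear
in \citet{kemperman87}, \citet{koltchinskii97} and \citet{cardot13}. Writing a
difference of gradients with an averaged Hessian is routine in M-estimation and
in optimization. Trapping the minimizers of a random convex function by
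inspecting it on a sphere is also standard; see \citet[Lemma~2]{hjort93}. The
bound on a difference of unit vectors in Appendix~\ref{app:limit} goes back to
\citet{massera58}.

Recent work on robust or truthful aggregation pursues other questions.
\citet{jia26} shows that the coordinate-wise median has the best approximation
ratio among anonymous deterministic strategyproof mechanisms. \citet{bonnet26}
bound the influence of corrupted inputs on quadratically regularized medians.

\section{CONCLUSION}\label{sec:conclusion}

We derived the asymptotic strategyproofness of the geometric median from an exact
inequality between two outcomes and a law of large numbers for the Hessian. The
proof uses two derivatives and one ball, and extends directly to the skewed
setting. It does not cover $d=2$. There, the distance from $g_\infty$ to the
nearest vote and the fluctuations of the median are typically both of order
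$V^{-1/2}$, so no radius fits between them.

\appendix
\begin{center}\LARGE\bf Appendix\end{center}

\section*{Organization}

Appendix~\ref{app:main} proves Proposition~\ref{prop:limit}, then two lemmas,
then Theorem~\ref{th:main}. Appendix~\ref{app:skewed} proves
Theorem~\ref{th:skewed}.

\section{PROOFS OF SECTION~\ref{sec:asymptotic}}\label{app:main}

\subsection{The Infinite Limit (Proof of Proposition~\ref{prop:limit})}
\label{app:limit}

\begin{proof}
The function $\Loss_\infty$ is finite, convex and at least
$\norm z-\E\norm\theta$, so it has a minimizer $g$. The norm is $1$-Lipschitz and
$\theta$ has no atoms, so dominated convergence gives
$\nabla\Loss_\infty(z)=\E\,\uu_{z-\theta}$ for all $z$. Hence
$\E\,\uu_{g-\theta}=0$.

If $g$ were outside the open convex set $\Theta$, some $w$ would satisfy
$w^T(g-x)>0$ for all $x\in\Theta$, and we would get $w^T\E\,\uu_{g-\theta}>0$.
Thus $g\in\Theta$, and the density is bounded near $g$. As $1/\norm x$ is locally
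integrable for $d\ge2$, it follows that $\E\norm{g-\theta}^{-1}<\infty$.

For $x\ne0$, the identity $\norm x(\uu_x-\uu_y)=x-y+(\norm y-\norm x)\uu_y$ gives
$\norm{\uu_x-\uu_y}\le2\norm{x-y}/\norm x$. Therefore
\[
  \frac{\norm{\uu_{g+h-\theta}-\uu_{g-\theta}-K(g-\theta)h}}{\norm h}
  \le\frac3{\norm{g-\theta}} .
\]
The left side tends to $0$ as $h\to0$ whenever $\theta\ne g$. By dominated
convergence, $\nabla^2\Loss_\infty(g)$ exists and equals $\E K(g-\theta)$. For
$w\neq0$, we have $w^TK(g-\theta)w>0$ unless $\theta$ lies on the line $g+\R w$,
which has probability zero. So this Hessian is positive definite. Hence $g$ is a
strict local minimizer and, by convexity, the only minimizer.
\end{proof}

\subsection{Comparing Two Outcomes}

The first lemma is deterministic.

\begin{lemma}\label{lem:segment}
Let $g=\Gm(t)$ and $g'=\Gm(s)$. Suppose that the segment $[g,g']$ contains none
of $\theta_1,\dots,\theta_V$, and let
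\[
  A\triangleq\int_0^1\nabla^2\Loss_V\bigl(g+\tau(g'-g)\bigr)\,d\tau .
\]
Then \eqref{eq:key} holds. If moreover $A\succ0$, then
$\norm{t-g}\le(1+\Sk(A))\norm{t-g'}$.
\end{lemma}

\begin{proof}
Both claims are trivial if $g=t$, so assume $g\ne t$ and let $u=\uu_{t-g}$. The
function $\Phi_t$ is differentiable at its minimizer $g$, so
$V\nabla\Loss_V(g)=u$. Since $g'$ minimizes $\Phi_s$, the triangle inequality
gives $V\Loss_V(g'+h)-V\Loss_V(g')\ge-\norm h$ for all $h$, so
$\norm{V\nabla\Loss_V(g')}\le1$. By the fundamental theorem of calculus,
\[
  u^TA(g'-g)=u^T\nabla\Loss_V(g')-u^T\nabla\Loss_V(g)\le\frac1V-\frac1V=0 .
\]
Multiplying by $\norm{t-g}$ and writing $g'-g=(t-g)-(t-g')$ gives
\eqref{eq:key}. The second claim follows because, for any $M\succ0$,
\begin{equation}\label{eq:cs}
  x^TMx\le x^TMy\quad\Longrightarrow\quad\norm x\le(1+\Sk(M))\,\norm y .
\end{equation}
To see this for $x\ne0$, use Cauchy--Schwarz to get $x^TMx\le\norm{Mx}\norm y$,
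and multiply by $\norm x/x^TMx$.
\end{proof}

\subsection{Finite-voter Guarantees}

Let $\lambda>0$ be the smallest eigenvalue of $H_\infty$. Let $\ball$ be the
closed ball with center $g_\infty$ and radius $r\triangleq V^{-2/5}$.

\begin{lemma}\label{lem:ball}
Fix $0<\eta\le\lambda/2$. Under Assumption~\ref{ass}, with high probability,
\begin{enumerate}
  \item[(i)] $\norm{\theta_v-g_\infty}>2r$ for all $v=1,\dots,V$;
  \item[(ii)] $\norm{\nabla^2\Loss_V(z)-H_\infty}\le\eta$ for all $z\in\ball$;
  \item[(iii)] for all $s\in\R^d$, every minimizer of $\Phi_s$ lies in $\ball$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $g_\infty=0$. We use Proposition~\ref{prop:limit} throughout.

(i) The density is bounded near $0$. By a union bound, (i) fails with
probability $O(Vr^d)=O(V^{1-2d/5})$, which tends to $0$ because $d\ge3$.

(ii) Define $D_r(x)\triangleq\max_{\norm z\le r}\norm{K(x-z)-K(x)}$ if
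$\norm x>2r$, and $D_r(x)\triangleq0$ otherwise. In the first case
$\norm{x-z}\ge\norm x/2$, so $D_r(x)\le3/\norm x$ for all $x\ne0$. By continuity
of $K$, we also have $D_r(x)\to0$ as $r\to0$. Since
$\E\norm\theta^{-1}<\infty$, dominated convergence gives $\E D_r(\theta)\to0$.
When (i) holds, $\Loss_V$ is smooth near $\ball$, and
\[
  \max_{z\in\ball}\norm{\nabla^2\Loss_V(z)-H_\infty}
  \le\frac1V\sum_{v=1}^VD_r(\theta_v)
  +\Bigl\lVert\frac1V\sum_{v=1}^VK(\theta_v)-\E K(\theta)\Bigr\rVert .
\]
Both terms tend to $0$ in probability, the first by Markov's inequality and the
second by the law of large numbers.

(iii) The gradient $\nabla\Loss_V(0)$ is an average of $V$ independent centered
unit vectors, so $\E\norm{\nabla\Loss_V(0)}^2=1/V=o(r^2)$. By Markov's
inequality, with high probability,
\begin{equation}\label{eq:grad}
  \norm{\nabla\Loss_V(0)}+\frac1V<\frac{\lambda r}4 .
\end{equation}
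Suppose that (i), (ii) and \eqref{eq:grad} hold; none of them involves $s$. By
(ii), all eigenvalues of $\nabla^2\Loss_V$ are at least $\lambda/2$ on $\ball$.
For every $s$ and every $z$ with $\norm z=r$, the triangle inequality and
Taylor's formula then give
\[
  \Phi_s(z)-\Phi_s(0)
  \ge-r+V\Bigl(-r\norm{\nabla\Loss_V(0)}+\frac{\lambda r^2}4\Bigr)>0 .
\]
By convexity along rays from $0$, we also have $\Phi_s(z)>\Phi_s(0)$ whenever
$\norm z>r$. So $\Phi_s$ has no minimizer outside $\ball$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{app:final}

\begin{proof}
Let $\varepsilon>0$, and fix $0<\eta\le\lambda/2$ so small that
$\frac{\lambda+\eta}{\lambda-\eta}(1+\Sk(H_\infty))\le1+\Sk(H_\infty)+\varepsilon$.
With high probability, (i)--(iii) of Lemma~\ref{lem:ball} hold. Assume that they
do, and take any $t,s\in\R^d$.

By (iii), the segment $[\Gm(t),\Gm(s)]$ lies in $\ball$. By (i), it contains no
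vote. By (ii), the average Hessian $A$ of Lemma~\ref{lem:segment} satisfies
$\norm{A-H_\infty}\le\eta$. As $\norm{H_\infty x}\ge\lambda\norm x$ and
$x^TH_\infty x\ge\lambda\norm x^2$, we get, for all $x$,
\[
  \norm{Ax}\le(1+\eta/\lambda)\norm{H_\infty x}
  \qquad\text{and}\qquad
  x^TAx\ge(1-\eta/\lambda)\,x^TH_\infty x .
\]
Hence
\begin{equation}\label{eq:perturb}
  A\succ0\qquad\text{and}\qquad
  1+\Sk(A)\le\frac{\lambda+\eta}{\lambda-\eta}\bigl(1+\Sk(H_\infty)\bigr).
\end{equation}
Lemma~\ref{lem:segment} now gives
$\norm{t-\Gm(t)}\le(1+\Sk(H_\infty)+\varepsilon)\norm{t-\Gm(s)}$.
\end{proof}

\section{PROOF OF THEOREM~\ref{th:skewed}}\label{app:skewed}

\begin{proof}
The random vector $\Sigma\theta$ satisfies Assumption~\ref{ass} with the set
$\Sigma\Theta$. Let $H$ be the Hessian that Proposition~\ref{prop:limit}
associates with it. By the chain rule, $H^\Sigma_\infty=\Sigma H\Sigma$. Put
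$M_\infty\triangleq S^{-1}H^\Sigma_\infty S^{-1}\succ0$.

Write $g=\Gm^\Sigma(t)$ and $g'=\Gm^\Sigma(s)$. Then $\Sigma g$ and $\Sigma g'$
are ordinary geometric medians for the votes $\Sigma\theta_v$, when voter $0$
reports $\Sigma t$ and $\Sigma s$ respectively. Fix a small $\eta>0$, and apply
Lemmas~\ref{lem:segment} and~\ref{lem:ball} to these votes as in
Appendix~\ref{app:final}. With high probability, for all $t$ and $s$, there is a
symmetric matrix $A$ such that $\norm{A-H}\le\eta$ and
\[
  (t-g)^T\Sigma A\Sigma\,(t-g)\le(t-g)^T\Sigma A\Sigma\,(t-g').
\]
This reads $x^TMx\le x^TMy$, with $x=S(t-g)$, $y=S(t-g')$ and
$M=S^{-1}\Sigma A\Sigma S^{-1}$. Moreover,
$\norm{M-M_\infty}\le\norm{\Sigma S^{-1}}^2\eta$. The argument for
\eqref{eq:perturb} applies to any positive definite matrix in place of
$H_\infty$. So, given $\varepsilon>0$, a small enough $\eta$ ensures that
$M\succ0$ and $\Sk(M)\le\Sk(M_\infty)+\varepsilon$. By \eqref{eq:cs},
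\[
  \norm{S(t-g)}\le\bigl(1+\Sk(M_\infty)+\varepsilon\bigr)\,\norm{S(t-g')}.
  \qedhere
\]
\end{proof}

\end{document}
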